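\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Polynomial partitioning by maximizing a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guth's polynomial partitioning theorem for a set of varieties. It uses no theorem of Borsuk--Ulam type and no bound on the number of cells that a variety can enter. The partition comes from the maximum of one explicit function on a compact set.
\end{abstract}

\maketitle

Guth and Katz \cite[Theorem 4.1]{GK} showed that a finite set $X \subset \RR^n$ can be divided by the zero set $Z(P)$ of a polynomial of degree at most $D$ so that each open cell contains $O(D^{-n}|X|)$ of its points. Guth then extended this result from points to varieties.

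\begin{theorem} \label{main} (Theorem 0.3 in \cite{G})
Let $\Gamma$ be a finite set of $k$-dimensional varieties in $\RR^n$, each cut out by at most $m$ polynomials of degree at most $d$, and let $D \ge 1$. Then some non-zero polynomial $P$ of degree at most $D$ has the property that no connected component of $\RR^n \setminus Z(P)$ meets more than $C(d,m,n) D^{k-n} |\Gamma|$ members of $\Gamma$.
\end{theorem}

The proof in \cite{G} chooses about $\log D$ factors of $P$ simultaneously, in order to equidistribute $\Gamma$ among their sign conditions. It has three ingredients: a Borsuk--Ulam theorem for products of spheres, a continuous approximation to the number of varieties meeting a cell, and a bound of Milnor--Thom type on the number of cells that one variety enters (\cite{BB}, \cite[Theorem A.2]{ST}). Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c and Ziegler \cite{BDZ} gave a second proof, which obtains the first ingredient from a computation in equivariant cohomology and quotes the other two. These are the only earlier proofs we know.

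In this paper we prove Theorem \ref{main} without any of the three ingredients. We do not use the ham sandwich theorem either, so the case $k=0$ is a proof of the Guth--Katz theorem that needs no algebraic topology.

All we need to know about a variety is a dimension count. For $\gamma \subset \RR^n$, let $h_\gamma(D)$ be the dimension of the space of functions on $\gamma$ given by polynomials of degree at most $D$. This is the Hilbert function of $\gamma$. For a $k$-plane and an integer $D$, it equals $\binom{D+k}{k}$. The general bound is standard, and we recall a proof in Section \ref{sechilbert}.

\begin{lemma} \label{hilbert}
If $\gamma$ is a variety as in Theorem \ref{main} and $D \ge 1$, then $h_\gamma(D) \le C(d,m,n) D^k$.
\end{lemma}

Theorem \ref{main} is therefore a special case of the following statement about arbitrary sets. Its proof is self-contained.

\begin{theorem} \label{general}
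Let $\Gamma$ be a finite family of subsets of $\RR^n$, and let $D \ge 1$. There is a non-zero polynomial $P$ of degree at most $D$ such that each connected component of $\RR^n \setminus Z(P)$ meets at most $C_n D^{-n} \sum_{\gamma \in \Gamma} h_\gamma(D)$ members of $\Gamma$.
\end{theorem}

Let us explain the idea. We use $N \sim D^n$ polynomials to define a map $\phi$ from $\RR^n$, minus their common zeros, to the unit sphere of $\RR^N$. We also choose finitely many sample points from the image of each $\gamma$ and from the image of $\RR^n$. We ask for two things. The samples should not concentrate in any direction, and the values of a cubic form on each image should be controlled by its values at the samples of that image. Then a spherical cap meets few of the sets $\phi(\gamma)$, because otherwise the samples would concentrate in the direction of its center. Moreover, if $u_i$ are the samples for $\RR^n$, then the numbers $|\ip{u_i}{\phi(x)}|$ have bounded sum of squares, while the sum of their cubes is at least 1. So one of them is large, and only boundedly many are. In other words, caps around the $u_i$ cover the image of $\phi$ with bounded overlap. A few explicit symmetric polynomials in the numbers $\ip{u_i}{\phi(x)}^2$ then cut $\RR^n$ into cells, each of which is mapped into a single cap.

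Each of our two requirements has a classical source. The first is radial isotropic position, due to Barthe \cite{B} and Forster \cite{F}. It is closely related to balanced projective embeddings \cite{Do}, and it has recently been used to find centerpoints (see \cite{DD} and the references there). The second is the basic property of Fekete points, which maximize an interpolation determinant. Applying this property to a power of a polynomial is a known device in approximation theory (\cite{BBCL}, \cite[Section 4.1]{AP}). What we add is to meet both requirements with a single maximization, and to turn the outcome into a partition.

The earlier proofs do give something beyond the statement of Theorem \ref{main} that ours does not: they bound the number of varieties meeting each strict sign condition of the factors of $P$. They also give a much smaller dimensional constant than our $C_n$.

Section 1 states the result about samples, and Section 2 uses it to prove Theorem \ref{general}. Section 3 proves a cutting lemma used in Section 2, and also Lemma \ref{hilbert}. Section 4 carries out the maximization.

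\section{A variation of Forster's theorem}

Forster's theorem \cite{F} concerns $M \ge N$ vectors $y_i \in \RR^N$, any $N$ of which are linearly independent. It provides an invertible matrix $A$ such that the unit vectors $u_i = Ay_i/|Ay_i|$ satisfy
$$ \frac NM \sum_{i=1}^M \ip{u_i}{z}^2 = |z|^2 \quad \textrm{for all } z \in \RR^N. $$
We quote it only for comparison. In our variation, the vectors are replaced by compact sets. There is no assumption of general position, and in exchange $A$ may be singular.

For a subset $Y$ of the unit sphere $S^{N-1}$, let $r(Y)$ be the dimension of the space of functions on $Y$ given by cubic forms, that is, by homogeneous polynomials of degree 3.

\begin{theorem} \label{samples}
Let $Y_1, \dots, Y_s \subset S^{N-1}$ be non-empty compact sets, and put $r_j = r(Y_j)$. Let $t_j > 0$ be weights with $\sum_j t_j r_j < N$. Then there are a non-zero $N \times N$ matrix $A$ and vectors $u_{j,1}, \dots, u_{j,r_j} \in \RR^N$ $(1 \le j \le s)$ of length at most $1$ such that, for every $z \in \RR^N$,
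\begin{equation} \label{squares}
\sum_j t_j \sum_i \ip{u_{j,i}}{z}^2 \le |z|^2,
\end{equation}
\begin{equation} \label{cubes}
|\ip{Ay}{z}|^3 \le |Ay|^3 \sum_i |\ip{u_{j,i}}{z}|^3 \quad \textrm{for all } j \textrm{ and all } y \in Y_j.
\end{equation}
\end{theorem}

The proof is postponed to Section \ref{secsamples}.

\section{Proof of the partitioning theorem}

We will cover $\RR^n$, apart from the zero set of one polynomial, by open sets that each meet few members of $\Gamma$. The following lemma, proved in Section \ref{seccut}, converts the cover into a partition. Its point is that the degree does not depend on the number $M$ of open sets.

\begin{lemma} \label{cut}
Let $0 < b \le 1/2$. Let $Q, g_1, \dots, g_M$ be polynomials on $\RR^n$ of degree at most $e$, with $Q$ non-zero. Suppose that at every point of $\RR^n \setminus Z(Q)$ the functions $\rho_i = g_i/Q$ satisfy
$$ \rho_i \ge 0, \qquad \sum_i \rho_i \le 1, \qquad \max_i \rho_i \ge 2b. $$
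Then there is a non-zero polynomial $P$ of degree at most $C(b) e$ such that each connected component of $\RR^n \setminus Z(P)$ lies in one of the sets $\{ x \notin Z(Q) : \rho_i(x) > b \}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $\Gamma$ and its members are non-empty. Let $E \ge 0$ be an integer, to be chosen at the end. Put
$$ N = \binom{E+n}{n}, \qquad H = \sum_{\gamma \in \Gamma} h_\gamma(3E), \qquad c = 3^{-n-1}. $$
Let $v(x) \in \RR^N$ be the vector of all monomials in $x \in \RR^n$ of degree at most $E$. One of its entries is 1, so it never vanishes. For $\gamma \in \Gamma$, let $Y_\gamma$ be the closure of $\{ v(x)/|v(x)| : x \in \gamma \}$. Define $Y_0$ in the same way with $\RR^n$ in place of $\gamma$. A cubic form $f$ vanishes on $Y_\gamma$ exactly when the polynomial $f \circ v$, of degree at most $3E$, vanishes on $\gamma$. Hence
$$ r(Y_\gamma) \le h_\gamma(3E), \qquad \textrm{and likewise} \qquad r(Y_0) \le \binom{3E+n}{n} \le 3^n N. $$

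Give $Y_0$ the weight $c$ and each $Y_\gamma$ the weight $N/(2H)$. Since $N/3 + N/2 < N$, Theorem \ref{samples} applies. It gives a matrix $A$, vectors $u_i$ for $Y_0$, and vectors $u_{\gamma,l}$ for $Y_\gamma$. By (\ref{squares}), whenever $|z| \le 1$,
\begin{equation} \label{two}
\sum_i \ip{u_i}{z}^2 \le \frac1c \qquad \textrm{and} \qquad \sum_{\gamma \in \Gamma} \sum_l \ip{u_{\gamma,l}}{z}^2 \le \frac{2H}{N}.
\end{equation}
The polynomial $Q(x) = |Av(x)|^2$ is non-zero, because $A \ne 0$ and the monomials are linearly independent. For $x \notin Z(Q)$ let $\phi(x) = Av(x)/|Av(x)|$, and define
$$ U_i = \{ x \notin Z(Q) : |\ip{u_i}{\phi(x)}| > c/2 \}. $$

First we show that each $U_i$ meets few members of $\Gamma$. If $x \in \gamma \cap U_i$, then (\ref{cubes}) for $Y_\gamma$, with $y = v(x)/|v(x)|$ and $z = u_i$, gives
$$ (c/2)^3 < |\ip{\phi(x)}{u_i}|^3 \le \sum_l |\ip{u_{\gamma,l}}{u_i}|^3 \le \sum_l \ip{u_{\gamma,l}}{u_i}^2. $$
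By (\ref{two}), this can happen for at most $16 c^{-3} H/N$ members $\gamma$.

Next we show that the $U_i$ form a cover to which Lemma \ref{cut} applies. For any $x \notin Z(Q)$, use (\ref{cubes}) for $Y_0$, with $y = v(x)/|v(x)|$ and $z = \phi(x)$, and then use (\ref{two}):
$$ 1 \le \sum_i |\ip{u_i}{\phi(x)}|^3 \le \frac1c \max_i |\ip{u_i}{\phi(x)}|. $$
So the non-negative functions
$$ \rho_i(x) = c \ip{u_i}{\phi(x)}^2 = \frac{c \ip{u_i}{Av(x)}^2}{Q(x)} $$
have maximum at least $c^3$, and by (\ref{two}) their sum is at most 1. We apply Lemma \ref{cut} with $b = c^3/2$ and $e = 2E$, noting that $\{\rho_i > b\} \subset U_i$. We get a non-zero polynomial $P$ of degree at most $K_n E$ such that each component of $\RR^n \setminus Z(P)$ lies in some $U_i$. Here $K_n$ depends only on $n$, and we may take $K_n \ge 3$.

Finally, choose $E = \lfloor D/K_n \rfloor$. Then $\deg P \le D$ and $3E \le D$. Also $N \ge (E+1)^n/n! \ge (D/K_n)^n/n!$. So the number of members of $\Gamma$ that meet any one component is at most
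$$ 16 c^{-3} \frac HN \le C_n D^{-n} \sum_{\gamma \in \Gamma} h_\gamma(D), $$
as required.
\end{proof}

\section{Proofs of the two lemmas}

\subsection{From a cover to a partition} \label{seccut}

Cutting along a level set of every $\rho_i$ would cost degree $Me$. Instead, we add up a bump function of all the $\rho_i$, since taking a sum does not raise the degree.

\begin{proof}[Proof of Lemma \ref{cut}]
Let $L = \lceil 1/b \rceil$. Choose $L$ disjoint open intervals in $(b,2b)$, of length $2\delta = b/L$, with midpoints $\tau_1, \dots, \tau_L$. Choose a positive integer $p$, depending only on $b$, with $(1-\delta^2)^p < b$. On $\RR^n \setminus Z(Q)$ define
$$ F_l = \sum_i \rho_i \big( 1 - (\rho_i - \tau_l)^2 \big)^p, \qquad l = 1, \dots, L. $$
All terms of this sum are non-negative. We make two observations.
\begin{enumerate}
\item[(a)] If $\rho_i(x) = \tau_l$ for some $i$, then $F_l(x) \ge \tau_l > b$.
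\item[(b)] For each $x \notin Z(Q)$ there is an $l$ with $F_l(x) < b$. Indeed, fewer than $1/b$ of the numbers $\rho_i(x)$ exceed $b$, so one of the $L$ intervals contains none of them. For that interval, $F_l(x) \le (1-\delta^2)^p < b$.
\end{enumerate}
Each $P_l = Q^{2p+1}(F_l - b)$ is a polynomial of degree at most $(2p+1)e$. Let $P$ be the product of $Q$ and those $P_l$ that are not identically zero. Then $P$ is non-zero, of degree at most $(1 + L(2p+1))e$.

Let $O$ be a component of $\RR^n \setminus Z(P)$. Fix $x \in O$ and take $l$ as in (b). Since $P_l(x) \ne 0$, the polynomial $P_l$ is a factor of $P$. As $O$ is connected, $F_l < b$ throughout $O$. By (a), none of the $\rho_i$ takes the value $\tau_l$ on $O$. Now choose $i$ with $\rho_i(x) \ge 2b > \tau_l$. By connectedness again, $\rho_i > \tau_l > b$ throughout $O$.
\end{proof}

\subsection{The Hilbert function of a variety} \label{sechilbert}

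We only assume that $\gamma$ has real dimension at most $k$. This includes the real points of a $k$-dimensional complex variety, which is the convention of \cite{G} and \cite{ST}. We quote two textbook facts about the image of $\gamma$ under a coordinate projection. First, it is a Boolean combination of sign conditions on polynomials whose number and degrees are bounded in terms of $d,m,n$. This is the Tarski--Seidenberg theorem \cite[Theorem 2.77]{BPR}, with the coefficients of the equations of $\gamma$ treated as free variables. Second, its dimension is at most $k$ \cite[Section 2.8]{BCR}.

\begin{proof}[Proof of Lemma \ref{hilbert}]
Let $S$ be a set of $k+1$ coordinates. The projection of $\gamma$ to $\RR^S$ has empty interior. So at each of its points, one of the non-zero polynomials describing it must vanish. Their product $q_S$ is a non-zero polynomial in the variables of $S$ that vanishes on $\gamma$. Its degree is at most a positive integer $a = a(d,m,n)$.

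Order the monomials by degree and then lexicographically. A monomial in which $k+1$ exponents are at least $a$ is divisible by the leading monomial of some $q_S$, so on $\gamma$ it agrees with a linear combination of earlier monomials. By induction, on $\gamma$ every polynomial of degree at most $D$ is a combination of monomials of degree at most $D$ in which at least $n-k$ exponents are less than $a$. There are at most $\binom nk a^{n-k} (D+1)^k$ such monomials.
\end{proof}

\section{Proof of Theorem \ref{samples}} \label{secsamples}

For each $j$, fix cubic forms $f_{j,1}, \dots, f_{j,r_j}$ whose restrictions form a basis for the cubic forms on $Y_j$. For points $y_{j,1}, \dots, y_{j,r_j} \in Y_j$, let
$$ \Delta_j = \det \big( f_{j,l}(y_{j,i}) \big)_{l,i}. $$
Since the restrictions are linearly independent, $\Delta_j \ne 0$ for some choice of the points.

Fix $\epsilon > 0$, and write $w_A(y) = (|Ay|^2 + \epsilon)^{1/2}$. We maximize
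$$ \Psi = |\det A| \, \prod_j \left( \frac{|\Delta_j|^{1/3}}{\prod_i w_A(y_{j,i})} \right)^{t_j} $$
over all matrices $A$ of operator norm $\|A\| \le 1$ and all choices of the points $y_{j,i} \in Y_j$. This is a continuous function on a compact set, and it is positive somewhere. Take a point where it attains its maximum. There $\det A$ and all the $\Delta_j$ are non-zero. Put
$$ u_{j,i} = \frac{A y_{j,i}}{w_A(y_{j,i})}, $$
so that $|u_{j,i}| \le 1$. We vary the maximizer in three ways.

\smallskip
\emph{Scaling $A$.} For $\lambda > 1$ we have $w_{\lambda A} \le \lambda w_A$. So replacing $A$ by $\lambda A$ multiplies $\Psi$ by at least $\lambda^{N - \sum t_j r_j} > 1$. Therefore $\|A\| = 1$.

\smallskip
\emph{Shrinking one direction.} Let $z$ be a unit vector, and let $A_\theta = (I - \theta zz^T)A$ for $0 \le \theta < 1$. Then
$$ \|A_\theta\| \le 1, \qquad \det A_\theta = (1-\theta) \det A, \qquad |A_\theta y|^2 = |Ay|^2 - (2\theta - \theta^2) \ip{Ay}{z}^2. $$
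The derivative of $\log \Psi$ along this path at $\theta = 0$ is
$$ -1 + \sum_j t_j \sum_i \ip{u_{j,i}}{z}^2. $$
It cannot be positive, and this proves (\ref{squares}).

\smallskip
\emph{Moving one point.} Fix $j$ and $y \in Y_j$. Replacing $y_{j,i}$ by $y$ multiplies $\Delta_j$ by some number $\ell_i$. Since this replacement cannot increase $\Psi$,
$$ |\ell_i| \le \frac{w_A(y)^3}{w_A(y_{j,i})^3}. $$
By Cramer's rule, $f(y) = \sum_i \ell_i f(y_{j,i})$ for each of the forms $f = f_{j,l}$, and hence for every cubic form $f$. Taking $f = \ip{A\,\cdot\,}{z}^3$, we get
\begin{equation} \label{cubeseps}
|\ip{Ay}{z}|^3 \le (|Ay|^2 + \epsilon)^{3/2} \sum_i |\ip{u_{j,i}}{z}|^3 \quad \textrm{for all } z \in \RR^N.
\end{equation}

\smallskip
For each $\epsilon > 0$ we now have a matrix $A$ of norm 1 and vectors $u_{j,i}$ in the closed unit ball that satisfy (\ref{squares}) and (\ref{cubeseps}). Choose a sequence $\epsilon \to 0$ along which they all converge. The limiting matrix has norm 1, so it is non-zero. Inequality (\ref{squares}) is preserved in the limit, and (\ref{cubeseps}) becomes (\ref{cubes}). This proves Theorem \ref{samples}, and with it Theorems \ref{general} and \ref{main}. \qed

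\end{document}
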